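\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Sharp partial regularity for chemotaxis-fluid equations]{Sharp partial regularity for the 3D chemotaxis-Navier-Stokes equations with logistic degradation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Swimming cells that follow a chemical signal gather into dense aggregates, whose weight sets the surrounding fluid in motion. We determine how large the set of singular concentration points can be for the three dimensional chemotaxis-Navier-Stokes equations with a bounded matrix-valued sensitivity, signal production or consumption, and a degradation term $-\mu n^\kappa$. For $\frac53<\kappa\le2$ and every $\mu>0$ we construct global suitable weak solutions, and we prove that their singular set has zero parabolic Hausdorff measure in dimension $\frac1{2\kappa-3}$. For $\kappa<2$ this exponent exceeds the value $5-2\kappa$ suggested by scaling, and it is optimal: smooth solutions can blow up on Cantor sets of dimension arbitrarily close to it. For $\kappa<\frac53$, or without degradation, the blow-up set can be a solid cube. The new ingredients are an estimate of the chemotactic flux that needs no entropy, and a construction of self-propelled aggregates that split infinitely often.
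\end{abstract}

{\small{\bf Keywords:} chemotaxis-Navier-Stokes, partial regularity, logistic degradation, blow-up set}

{\small{\bf 2020 Mathematics Subject Classification:} 35B65; 35B44; 35Q35; 92C17.}

\section{The question}

Let $n\ge0$ be a cell density, $c\ge0$ the concentration of a signal, and $u,p$ the velocity and pressure of a fluid. On $\T^3\times(0,T)$, where $\T^3=\R^3/\mathbb Z^3$, we study
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tn+u\cdot\nabla n-\Delta n=-\nabla\cdot(n\chi\nabla c)+\rho n-\mu n^\kappa,\\
&\partial_tc+u\cdot\nabla c-\Delta c=f(n,c),\\
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=-n\nabla\phi,\qquad\nabla\cdot u=0.
\end{aligned}\right.
\end{equation}
The sensitivity $\chi=\chi(x,t,n,c)\in\R^{3\times3}$ is measurable. Both $\chi$ and $f$ are locally Lipschitz in $(n,c)$, uniformly in $(x,t)$, and for some $K\ge1$
\begin{equation}\label{hyp}
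|\chi|+|\rho|+|\nabla\phi|\le K,\qquad|f(n,c)|\le K(n+c),\qquad f(n,0)\ge0.
\end{equation}
For $\rho=\mu=0$, scalar $\chi$ and $f=-k(c)n$, this is the model of Tuval et al.\ \cite{Tu} for the self-concentration of aerobic bacteria observed in \cite{Do}. The choice $f=n-c$ gives the Keller-Segel-Navier-Stokes system. Superlinear sinks describe crowding, or the reaction of gametes \cite{KR}, and matrix-valued sensitivities come from the swimming bias of individual cells \cite{XO}.

We first recall the case of consumption. Chen-Li-Wang \cite{CLW} proved that the singular set at the first blow-up time has zero $\frac53$-dimensional measure. Chen-Li-Wang-Wang \cite{CLWW1,CLWW2} then constructed suitable weak solutions and lowered the exponent to $1$, as in the theorem of Caffarelli-Kohn-Nirenberg \cite{CKN}. See \cite{CY} for the half-space and \cite{F1} for singular times. Recently Shi-Wang-Yang \cite{SWY} proved global regularity when the fluid obeys the Stokes equations. The partial regularity results above rest on an entropy inequality that is special to consumption.

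When the signal is produced, the cells can collapse without any help from the fluid, even in the presence of degradation. For an elliptic signal equation this was shown in \cite{W18,F2}, and for $\kappa=2$ and small $\mu$ by Liu-Wang-Zhou \cite{LWZ}. For a parabolic signal and weaker degradation see \cite{FP}. In the other direction, without fluid and for $\chi=I$, solutions are bounded if $\kappa=2$ and $\mu\ge0.2205$ \cite{F3}, and very weak solutions exist if $\kappa>\frac53$ \cite{Vi}. With the Navier-Stokes coupling and $\kappa=2$, Winkler \cite{W19,W22} constructed generalized solutions and proved that they are eventually smooth when $\rho$ is small; see \cite{DL} for weaker degradation in the plane. To our knowledge, no estimate of the singular set was available for this system. So the two questions raised in \cite{CLW} take the following form:

\smallskip
\noindent{\it Q1: Does \eqref{sys} have global suitable weak solutions?}\\
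{\it Q2: How large can their singular set be?}
\smallskip

We answer both. Except in Theorem \ref{thm:sharp}, we assume $\mu>0$ and $\frac53<\kappa\le2$, and we put
\[
d=\frac1{2\kappa-3}\in[1,3),\qquad q=\frac{5\kappa}{5-2\kappa}\in(5,10].
\]
A point of $\T^3\times(0,T]$ is \emph{regular} if $(n,\nabla c,u)$ is bounded in a relative neighbourhood of it. The other points form the singular set $\cS$. By $\cS_u\subset\cS$ we denote the set of points having no relative neighbourhood on which $u\in L^q$.

\begin{definition}\label{def}
We call $(n,c,u,p)$ a suitable weak solution of \eqref{sys} on $\T^3\times(0,T)$ if the following hold.

(i) $n\in L^\kappa$, $c\in L^q$, $\nabla c\in L^2$, $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{3/2}$.

(ii) The equations for $c$ and $u$ hold in distributions, and so does the inequality
\[
(\partial_t-\Delta)\tfrac{|u|^2}2+|\nabla u|^2+\nabla\cdot\big((\tfrac{|u|^2}2+p)u\big)\le-n\nabla\phi\cdot u.
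\]

(iii) Outside $\cS_u$ one has, in distributions,
\begin{equation}\label{sub}
\partial_tn-\Delta n+\nabla\cdot(nu+n\chi\nabla c)\le\rho n-\mu n^\kappa,
\end{equation}
with equality outside $\cS$.
\end{definition}

The flux in \eqref{sub} is locally integrable outside $\cS_u$ by Lemma \ref{lem:signal}. A solution that is regular on $[0,T)$ is suitable on $(0,T)$, by the estimates in Section \ref{sec:ex}. Thus all the results below apply at the first blow-up time.

For $z_0=(x_0,t_0)$ let $Q_r=Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0)$. We always take $r\le\frac1{4K}$ and $r^2<t_0\le T$. Write $V=|u|+|\nabla c|$ and
\begin{gather*}
Y(r)=r^{-3}\int_{Q_r}n+r^{-2}\int_{Q_r}nV,\qquad G(r)=\Big(r^{-3}\int_{Q_r}|\nabla c|^2\Big)^{1/2},\\
H(r)=r^{1-5/q}\|u\|_{L^q(Q_r)}+r^{2-5/q}\|c\|_{L^q(Q_r)}.
\end{gather*}
We begin with a criterion at one scale.

\begin{theorem}\label{thm:one}
There is $\eps_1=\eps_1(\kappa,\mu,K)>0$ such that if a suitable weak solution satisfies
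\[
G(r)+H(r)\le\eps_1,\qquad Y(r)\le\eps_1r^{d-1},
\]
then $n+|\nabla c|\le C(r,\kappa,\mu,K)$ in $Q_{r/12}$.
\end{theorem}

The next criterion involves only the two dissipation terms.

\begin{theorem}\label{thm:limsup}
There is $\eps_2=\eps_2(\kappa,\mu,K)>0$ such that $z_0$ is a regular point of a suitable weak solution whenever
\[
\limsup_{r\to0}\frac1r\int_{Q_r(z_0)}|\nabla u|^2+\limsup_{r\to0}\frac1{r^d}\int_{Q_r(z_0)}n^\kappa\le\eps_2.
\]
\end{theorem}

Let $\cH^a$ be the Hausdorff measure on $\T^3$. Let $\cP^a$ be the parabolic Hausdorff measure, defined by sums $\sum r_j^a$ over coverings by parabolic cylinders of radii $r_j$.

\begin{corollary}\label{cor}
Every suitable weak solution satisfies
\[
\cP^1(\cS_u)=0,\qquad\cP^{\frac1{2\kappa-3}}(\cS)=0.
\]
In particular, the blow-up set at the first blow-up time is $\cH^d$-null.
\end{corollary}

Such solutions exist for data of any size.

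\begin{theorem}\label{thm:ex}
Let $0\le n_0\in L^\infty$, $0\le c_0\in W^{1,\infty}$ and $u_0\in L^\infty$ with $\nabla\cdot u_0=0$. Then \eqref{sys} has a global solution with these data that is suitable on $\T^3\times(0,T)$ for every $T>0$.
\end{theorem}

Finally, neither the exponent $d$ nor the threshold $\frac53$ can be improved.

\begin{theorem}\label{thm:sharp}
Let $1<\kappa<2$, $f=n-c$ and $\nabla\phi=0$, and let either $\rho,\mu>0$ or $\rho=\mu=0$. Let $s\in(1,3]$ satisfy $(2\kappa-3)s<1$. Then there are $T>0$, a measurable $\chi(x,t)$ with $|\chi|\le1$, and a solution of \eqref{sys} with $u=0$ such that $n,c$ are positive and smooth on $\T^3\times[0,T)$ and
\[
\cS=E\times\{T\},\qquad0<\cH^s(E)<\infty.
\]
If $s=3$, which is allowed when $\kappa<\frac53$ and hence also without degradation, then $E$ is a cube.
\end{theorem}

\begin{remark}
(i) The scale invariant quantity attached to the degradation is $r^{2\kappa-5}\int_{Q_r}n^\kappa$, which suggests the exponent $5-2\kappa$. However,
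\begin{equation}\label{exp}
d-(5-2\kappa)=(4-2\kappa)(d-1),\qquad(2\kappa-3)(d-1)=4-2\kappa.
\end{equation}
So $d>5-2\kappa$ when $\frac53<\kappa<2$, and by Theorem \ref{thm:sharp} smallness of that quantity does not imply regularity.

(ii) The exponent has a simple meaning. A self-confined aggregate of mass $m$ has radius about $m$, moves with speed about $1/m$, and is destroyed after a time $m^{2\kappa-2}$. It therefore travels a distance $m^{2\kappa-3}$, and carrying a singularity over a distance $r$ costs the mass $r^d$. Lemma \ref{lem:flux} is the rigorous form of this count.

(iii) The Cantor geometry in Theorem \ref{thm:sharp} follows Scheffer \cite{Sch}, whose examples satisfy only the Navier-Stokes inequality. Here the equations themselves are solved.
\end{remark}

\begin{remark}
The upper bounds are local, so they also hold in the interior of any domain. They need $\mu>0$, and so they give nothing new for the undamped system of \cite{CLW}. Optimality is proved in the class of bounded measurable matrix-valued sensitivities and for $\kappa<2$. We do not claim it for $\chi=I$, or for $\kappa=2$, where $d=1$ is the exponent of \cite{CKN}. We also do not exclude a loss of cell mass on the null set $\cS$.
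\end{remark}

Section \ref{sec:pre} contains the local estimates, including the flux estimate. Theorem \ref{thm:one} is proved in Section \ref{sec:one}, and Theorem \ref{thm:limsup} and Corollary \ref{cor} in Section \ref{sec:set}. Sections \ref{sec:ex} and \ref{sec:sharp} contain the proofs of Theorems \ref{thm:ex} and \ref{thm:sharp}. Constants $C$ may change from line to line. Unless otherwise stated they depend only on $\kappa,\mu,K$.

\section{Preliminaries and some technical lemmas}\label{sec:pre}

Take $z_0=0$. The rescaled functions
\[
r^2n(rx,r^2t),\quad c(rx,r^2t),\quad ru(rx,r^2t),\quad r^2p(rx,r^2t)
\]
solve a system of the form \eqref{sys} in $Q_1$, with $\rho,\mu,\nabla\phi$ replaced by $r^2\rho$, $r^{4-2\kappa}\mu$, $r\nabla\phi$. The new source is bounded by $K(n+r^2c)$, and $\|u\|_{L^q(Q_1)}+\|r^2c\|_{L^q(Q_1)}=H(r)$. When we work \emph{in $Q_1$}, the letters $n,c,u,p$ stand for these functions. We also use
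\begin{gather*}
\Lambda(r)=r^{2\kappa-5}\int_{Q_r}n^\kappa,\qquad P(r)=r\Lambda(r)^{1/\kappa},\qquad\Phi(r)=r^{-2}\int_{Q_{r/8}}nV,\\
U(r)=r^{-2}\int_{Q_r}\big(|u|^3+|p|^{3/2}\big),\qquad D(r)=r^{-1}\int_{Q_r}|\nabla u|^2.
\end{gather*}
Note that $P(r)\le r^{3-5/\kappa}\|n\|_{L^\kappa}\to0$ as $r\to0$.

Let $|z|=(|x|^2+|t|)^{1/2}$ and $I_jg=|z|^{j-5}*g$ for $j=1,2$. The heat kernel $\Gamma(x,t)=\Gamma_t(x)$ and the Oseen kernel are bounded by $C|z|^{-3}$, and their spatial gradients by $C|z|^{-4}$. By the Hardy-Littlewood-Sobolev inequality, $I_j$ maps $L^a$ to $L^b$ when $a>1$ and $\frac1b=\frac1a-\frac j5>0$. On bounded sets, $I_1$ maps $L^1$ to $L^b$ for $b<\frac54$, and $L^a$ to $L^\infty$ for $a>5$. Put
\[
\kappa^*=\frac{5\kappa}{5-\kappa}>\frac52,\qquad\text{so that}\qquad\frac1\kappa+\frac1{\kappa^*}<1.
\]

For the fluid we use the following theorem.

\begin{lemma}[{\cite[Theorem 2.1]{JS}}]\label{lem:JS}
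Let $q>5$, and let $a\in L^q(Q_1)$ be divergence free. Let $(w,\pi)$ be a suitable weak solution in $Q_1$ of
\[
\partial_tw-\Delta w+a\cdot\nabla w+w\cdot\nabla a+w\cdot\nabla w+\nabla\pi=0,\qquad\nabla\cdot w=0;
\]
that is, $w$ is in the energy class, $\pi\in L^{3/2}$, and the corresponding local energy inequality holds. If $\|w\|_{L^3}+\|\pi\|_{L^{3/2}}+\|a\|_{L^q}$ is smaller than a constant depending on $q$, then $|w|\le C(q)$ in $Q_{1/2}$.
\end{lemma}

Forces in $L^\kappa$ with $\kappa>\frac53$ were treated by Kukavica \cite{Ku}. We need the following version.

\begin{lemma}\label{lem:fluid}
Let $n\in L^\kappa$, and let $(u,p)$ be as in Definition \ref{def}(i),(ii). There is $\eps_0>0$ such that:

(a) If $U(r)+P(r)\le\eps_0$, then $r^{1-5/q}\|u\|_{L^q(Q_{r/2})}\le C$. If in addition $n$ is bounded in $Q_r$, then $u$ is bounded in $Q_{r/2}$.

(b) If $\limsup_{r\to0}D(r)$ is sufficiently small, then $z_0\notin\cS_u$.

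(c) If $z_0\notin\cS_u$, then $U(r)\to0$ as $r\to0$.
\end{lemma}

{\bf Proof.} (a) Work in $Q_1$, and let $F$ be the force restricted to $Q_1$, so that $\|F\|_{L^\kappa}\le KP(r)$. Consider the Navier-Stokes equations on $\R^3\times(-1,0)$ with force $F$ and zero data. For $b\in\{\frac{10}3,5,q\}$ we have
\[
\|I_2|F|\|_{L^b}\le CP(r),\qquad\|I_1(gh)\|_{L^b}\le C\|g\|_{L^5}\|h\|_{L^b}.
\]
The contraction principle gives a solution $a$ with norm at most $CP(r)$ in these three spaces. It lies in the energy class and satisfies the local energy identity, and its pressure is small in $L^{3/2}(Q_1)$. Since $a\in L^5$ and $F\in L^{10/7}$, the local identity for $u\cdot a$ follows by mollification. Hence $w=u-a$ satisfies the hypotheses of Lemma \ref{lem:JS} and is bounded in $Q_{1/2}$. If $F$ is bounded, so is $a$, by iterating $|a|\le CI_2|F|+CI_1|a|^2$ from $a\in L^q$.

(b), (c) Let $\tilde U(r)=r^{-2}\int_{Q_r}|u-(u)_{B_r}|^3$. On $B_{r/2}$ split the pressure into the potential of $(u-(u)_{B_{r/2}})^{\otimes2}$, the potential of the force, and a harmonic function. As in \cite{Lin,LS}, this gives for $\theta\le\frac14$
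\[
U(\theta r)\le C\theta U(r)+C\theta^{-2}\big(\tilde U(r/2)+P(r)^{3/2}\big).
\]
Fix $\theta$ with $C\theta\le\frac14$. If $u\in L^q$ near $z_0$, then $\tilde U(r)\to0$, and iteration gives (c).

When $P(r)\le1$, the local energy inequality bounds $r^{-1}\sup_t\int_{B_{r/2}}|u|^2$ by $C(1+U(r))$. Interpolation then gives $\tilde U(r/2)\le C(1+U(r))D(r)^{3/4}$. In case (b), iteration yields $\limsup U\le C\limsup D^{3/4}$, so $U(r)+P(r)<\eps_0$ for some $r$. This persists if the centre is moved slightly forward in time, and (a) covers a neighbourhood of $z_0$. \qed

\begin{lemma}\label{lem:signal}
If $H(r)$ is sufficiently small, then, working in $Q_1$,
\begin{equation}\label{sig}
|\nabla c|\le CI_1(n\one_{Q_1})+C\big(G(r)+\Lambda(r)^{1/\kappa}+H(r)\big)\quad\text{in }Q_{1/2}.
\end{equation}
In particular $\nabla c\in L^{\kappa^*}(Q_{1/2})$, and for $\theta\le\frac12$
\begin{align}
G(\theta r)&\le C\theta G(r)+C\theta^{-3/2}\big(\Lambda(r)^{1/\kappa}+H(r)\big),\label{Gdec}\\
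Y(r/2)&\le C\Lambda(r)^{1/\kappa}\big(1+G(r)+\Lambda(r)^{1/\kappa}\big).\label{YL}
\end{align}
\end{lemma}

{\bf Proof.} For any $z,z',z''$, one of $|z-z'|$ and $|z'-z''|$ is at least $\frac12|z-z''|$. Since $q>5$, it follows that
\[
I_1\big(\one_{Q_1}|u|\,I_1g\big)\le C\|u\|_{L^q(Q_1)}I_1g\quad\text{in }Q_1
\]
for every $g\ge0$ supported in $Q_1$. Let $g_0$ be the source restricted to $Q_1$, and let $g_{j+1}=-\one_{Q_1}u\cdot\nabla\Gamma*g_j$. For small $H(r)$ the series $c_1=\Gamma*\sum_jg_j$ converges. It solves the equation for $c$ in $Q_1$, and
\[
|\nabla c_1|\le CI_1|g_0|\le CI_1(n\one_{Q_1})+CH(r).
\]
The difference $c_2=c-c_1$ solves $(\partial_t-\Delta)c_2=-u\cdot\nabla c_2$, and $\|\nabla c_2\|_{L^2(Q_1)}$ is bounded by the last term of \eqref{sig}. For $Q_a\subset Q_{a'}$ with $a<a'$, interior estimates for caloric functions give
\[
|\nabla c_2|\le CI_1\big(\one_{Q_{a'}}|u||\nabla c_2|\big)+C\|\nabla c_2\|_{L^1(Q_{a'})}\quad\text{in }Q_a.
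\]
Each use lowers the reciprocal of the integrability exponent by $\frac15-\frac1q$. After finitely many steps we obtain \eqref{sig}. The other statements follow from $\|I_1(n\one_{Q_1})\|_{L^{\kappa^*}}\le C\Lambda(r)^{1/\kappa}$ and H\"older's inequality. \qed

\medskip
The role of a local energy inequality for the cells is played by the local mass inequality.

\begin{lemma}[Local mass inequality]\label{lem:mass}
Let $H(r)$ and $Y(r)$ be finite, and work in $Q_1$. Let $0\le\zeta\le1$ be a smooth cut-off vanishing near the parabolic boundary, and put $w=e^{-r^2\rho t}\zeta n$. Then
\begin{equation}\label{weq}
\partial_tw-\Delta w\le\nabla\cdot F+h,\qquad\|F\|_{L^1}+\|h\|_{L^1}+\|w\|_{L^\infty_tL^1_x}\le C_\zeta Y(r).
\end{equation}
For $0<a<a'\le1$,
\begin{equation}\label{npt}
n\le CI_1(nV\one_{Q_{a'}})+C_{a,a'}Y(r)\quad\text{in }Q_a.
\end{equation}
Moreover, for $\theta\le\frac1{16}$,
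\begin{align}
\Lambda(r/2)&\le Cr^{2\kappa-4}Y(r),\label{LY}\\
Y(\theta r)&\le C\theta^2Y(r)+C\theta^{-2}\Phi(r).\label{Ydec}
\end{align}
\end{lemma}

{\bf Proof.} Let $J=nu+n\chi\nabla c$, so that $|J|\le KnV$. Multiplying \eqref{sub} by $e^{-r^2\rho t}\zeta$ gives
\[
\partial_tw-\Delta w+\mu r^{4-2\kappa}e^{-r^2\rho t}\zeta n^\kappa\le\nabla\cdot F+h,
\]
where
\[
F=-e^{-r^2\rho t}(\zeta J+2n\nabla\zeta),\qquad h=e^{-r^2\rho t}\big(n(\partial_t\zeta+\Delta\zeta)+J\cdot\nabla\zeta\big).
\]
Integration gives \eqref{weq} and \eqref{LY}. Next take $\zeta$ supported in $Q_{a'}$ and equal to $1$ on $Q_{(a+a')/2}$. We have $w\le\nabla\Gamma*F+\Gamma*h$. The terms containing derivatives of $\zeta$ are supported away from $Q_a$, and \eqref{npt} follows. Finally, integrate \eqref{npt} with $a=\frac1{16}$ and $a'=\frac18$ over $Q_\theta$, and use $\int_{Q_\theta}|z-z'|^{-4}dz\le C\theta$. This gives \eqref{Ydec}. \qed

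\medskip
The next lemma is the main estimate. H\"older's inequality alone loses a power of $r$ when $\kappa<2$. We use the degradation only below the radius of a self-confined aggregate, and the diffusion above that radius.

\begin{lemma}[Flux estimate]\label{lem:flux}
For every $\eta>0$ there is $\delta\in(0,1)$ with the following property. If $y>0$ and
\[
G(r)\le\delta,\qquad H(r)\le\delta,\qquad Y(r)\le y\le\delta,\qquad\Lambda(r/2)\le\delta y^{4-2\kappa},
\]
then $\Phi(r)\le\eta y$.
\end{lemma}

{\bf Proof.} Work in $Q_1$. Let $w$ be as in Lemma \ref{lem:mass}, with $\zeta=1$ on $Q_{1/4}$ and $\zeta=0$ outside $Q_{1/2}$. The conjugate exponent $q'$ is less than $\frac54$, so \eqref{npt} gives $\|n\|_{L^{q'}(Q_{1/8})}\le Cy$. Applying \eqref{sig} at the radius $r/4$, we obtain
\begin{equation}\label{f1}
\Phi(r)\le C\delta^{1/\kappa}y+C\iint w\,I_1w.
\end{equation}
With convolution in $x$, define
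\[
\cB(\tau)=\iint w\,(\Gamma_\tau*w)\,dx\,dt=\int\|\Gamma_{\tau/2}*w(t)\|_{L^2}^2\,dt.
\]
We have $|z|^{-4}=C\int_0^\infty\Gamma_\tau(x)e^{-|t|/4\tau}\tau^{-3/2}d\tau$, and
\[
2\int w(t)\,\Gamma_\tau*w(t')\,dx\le\|\Gamma_{\tau/2}*w(t)\|_{L^2}^2+\|\Gamma_{\tau/2}*w(t')\|_{L^2}^2.
\]
Therefore
\begin{equation}\label{f2}
\iint w\,I_1w\le C\int_0^\infty\cB(\tau)\tau^{-1/2}d\tau=C\int_0^\infty\cB(\ell^2)\,d\ell.
\end{equation}

{\it Small scales.} By \eqref{weq}, $\|\Gamma_{\ell^2/2}*w\|_{L^\infty}\le Cy\ell^{-3}$. Hence
\begin{equation}\label{f3}
\cB(\ell^2)\le C(y\ell^{-3})^{2-\kappa}\iint w^\kappa\le C\delta y^{6-3\kappa}\ell^{3\kappa-6}.
\end{equation}

{\it Large scales.} We argue by duality. The function
\[
\Xi(t)=\int_t^0\Gamma_{\ell^2+t'-t}*w(t')\,dt'
\]
is nonnegative, vanishes at $t=0$, and solves $-\partial_t\Xi-\Delta\Xi=\Gamma_{\ell^2}*w$. The bound on $\|w\|_{L^\infty_tL^1_x}$ gives $\Xi\le Cy/\ell$ and $|\nabla\Xi|\le Cy/\ell^2$. Testing \eqref{weq} with $\Xi$ yields
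\begin{equation}\label{f4}
\cB(\ell^2)\le\iint(h\Xi-F\cdot\nabla\Xi)\le Cy^2\ell^{-2}
\end{equation}
for $\ell\le1$. For $\ell\ge1$ the same bound follows from $\cB(\ell^2)\le Cy^2\ell^{-3}$.

Split the last integral in \eqref{f2} at $\ell=Ay$. Since $\kappa>\frac53$, the bound \eqref{f3} is integrable at $0$. Thus
\[
\Phi(r)\le C\big(\delta^{1/\kappa}+\delta A^{3\kappa-5}+A^{-1}\big)y.
\]
Choose $A$ large and then $\delta$ small. \qed

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

Fix $\alpha$ with $\max\{d-1,\frac32\}<\alpha<2$. This is possible because $d<3$.

{\bf Step I. Passing to the next scale.} There are $\theta\in(0,\frac1{16})$ and $0<\delta_2\le\delta_1<1$ such that the conditions
\begin{equation}\label{st1}
G(r)\le\delta_1,\qquad H(r)\le\delta_2,\qquad Y(r)\le y\le\delta_2,\qquad\Lambda(r/2)\le\delta_2y^{4-2\kappa}
\end{equation}
imply
\begin{equation}\label{st2}
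G(\theta r)\le\delta_1,\qquad Y(\theta r)\le\theta^\alpha y.
\end{equation}
Indeed, use \eqref{Ydec}, and \eqref{Gdec} from the radius $r/2$. First choose $\theta$ with $C\theta^2\le\frac12\theta^\alpha$ and $C\theta\le\frac12$. Then take $\delta_1$ from Lemma \ref{lem:flux} with $C\theta^{-2}\eta=\frac12\theta^\alpha$. Finally choose $\delta_2$ with $C\theta^{-3/2}(\delta_2^{1/\kappa}+\delta_2)\le\frac12\delta_1$. Note also that $H$ is nondecreasing in $r$.

{\bf Step II. Induction.} Take any centre $z$ in the closure of $Q_{r/2}(z_0)$, and put $r_j=\theta^jr/2$. At this centre,
\[
G(r_0)+H(r_0)\le C\eps_1,\qquad Y(r_0)\le y_0:=C\eps_1r_0^{d-1}.
\]
Let $y_j=\theta^{\alpha j}y_0$, so that $y_j\le C\eps_1r_j^{d-1}$. Suppose $G(r_j)\le\delta_1$ and $Y(r_j)\le y_j$. By \eqref{LY} and \eqref{exp},
\[
\Lambda(r_j/2)\le Cr_j^{2\kappa-4}y_j=C\Big(\frac{y_j}{r_j^{d-1}}\Big)^{2\kappa-3}y_j^{4-2\kappa}\le C\eps_1^{2\kappa-3}y_j^{4-2\kappa}.
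\]
So \eqref{st1} holds if $\eps_1$ is small, and \eqref{st2} continues the induction. From now on $C$ may depend on $r$. Using \eqref{LY} again, we get for all these centres
\begin{equation}\label{mor}
\int_{Q_\ell(z)}n^\kappa\le C\ell^{1+\alpha},\qquad0<\ell\le r/4.
\end{equation}

{\bf Step III. Boundedness.} Let $\tilde n=n\one_{Q_{r/2}(z_0)}$, and let $M$ be the parabolic maximal operator. We use the argument of Hedberg and Adams \cite{He,Ad}. Since $4-\alpha>\kappa$, \eqref{mor} gives
\[
I_1\tilde n\le C\ell\,M\tilde n+C\ell^{1-(4-\alpha)/\kappa}\qquad\text{for every }\ell>0.
\]
Optimizing in $\ell$ shows that $I_1\tilde n\in L^b$, where
\[
\frac1b=\frac1\kappa-\frac1{4-\alpha}<\frac35-\frac25=\frac15.
\]
By \eqref{sig}, $V\in L^{b_1}(Q_{r/4})$ with $b_1=\min\{b,q\}>5$. Now apply \eqref{npt} on nested cylinders, starting from $n\in L^\kappa$. Each step lowers the reciprocal of the integrability exponent of $n$ by $\frac15-\frac1{b_1}$. After finitely many steps $n\le C$ in $Q_{r/6}$. Then \eqref{sig} gives $|\nabla c|\le C$ in $Q_{r/12}$. \qed

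\section{The singular set's estimate}\label{sec:set}

{\bf Proof of Theorem \ref{thm:limsup}.} By Lemma \ref{lem:fluid}(b), $z_0\notin\cS_u$. Hence $H(r)\to0$. By the hypothesis and \eqref{exp}, for all small $r$,
\begin{equation}\label{Lsm}
\Lambda(r)\le2\eps_2\,(r^{d-1})^{4-2\kappa}\le2\eps_2.
\end{equation}
Iterating \eqref{Gdec} and then using \eqref{YL}, we find
\[
\limsup_{r\to0}\big(G(r)+Y(r)\big)\le C\eps_2^{1/\kappa}.
\]
So if $\eps_2$ is small, there is $r_0$ such that for $r\le r_0$ we have \eqref{Lsm} and
\[
G(r)+H(r)+Y(r)\le\eps':=\min\{\delta_2,\tfrac12\eps_1\}.
\]
This is not yet the smallness of $Y$ required in Theorem \ref{thm:one}. To gain it, put
\[
r_j=\theta^jr_0,\qquad y_j=\eps'\max\{\theta^{\alpha j},r_j^{d-1}\}.
\]
By \eqref{Lsm},
\[
\Lambda(r_j/2)\le2\eps_2(\eps')^{2\kappa-4}y_j^{4-2\kappa}\le\delta_2y_j^{4-2\kappa}
\]
when $\eps_2$ is small. Also $Y(r_0)\le y_0$ and $\theta^\alpha y_j\le y_{j+1}$. Hence \eqref{st1}--\eqref{st2} give $Y(r_j)\le y_j$ for all $j$.

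Since $\alpha>d-1$, we have $y_j=\eps'r_j^{d-1}$ for large $j$. The hypotheses of Theorem \ref{thm:one} then hold at the radius $r_j$ with a factor $2$ to spare. They persist if the centre is moved slightly forward in time. Thus $n$ and $\nabla c$ are bounded near $z_0$. So is $u$, by Lemma \ref{lem:fluid}(a),(c). \qed

\medskip
{\bf Proof of Corollary \ref{cor}.} Let $0\le g\in L^1$ and $0<a<5$. By the Vitali covering argument in \cite{CKN}, the set of $z$ with $\limsup_{r\to0}r^{-a}\int_{Q_r(z)}g>0$ is $\cP^a$-null. Apply this to $g=|\nabla u|^2$ with $a=1$, and to $g=n^\kappa$ with $a=d\ge1$. Lemma \ref{lem:fluid}(b) and Theorem \ref{thm:limsup} give the result. \qed

\medskip
Only the inequality in Definition \ref{def}(iii) has been used so far, and not the equality outside $\cS$.

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

{\bf Step I. Truncated sensitivity.} Multiply $\chi$ by a Lipschitz cut-off in $n$ that equals $1$ for $n\le k$ and $0$ for $n\ge k+1$. Also mollify in $x$ the transporting velocity in all three equations. The contraction principle in $L^\infty\times W^{1,\infty}\times L^\infty$ gives a solution on an interval $[0,t_*]$. Both $t_*$ and the bounds there are independent of the two regularizations. By the maximum principle, $c\ge0$ and $0\le n\le C_k$.

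Fix $T$; constants may now depend on $T$ and on the data. Integrating the first equation bounds $n$ in $L^\kappa$. Since $\kappa'<\frac{10}3$, the energy identity bounds $u$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and hence $p$ in $L^{3/2}$. Test the second equation with $c^{b-1}$, where $b=3q/5$. Note that $(b-1)\kappa'=q$. For $X=\sup_t\int c^b+\iint|\nabla c^{b/2}|^2$, the parabolic Sobolev inequality gives $\|c\|_{L^q}^b\le CX$, and so
\[
X\le C+C\|n\|_{L^\kappa}\|c\|_{L^q}^{b-1}\le C+CX^{(b-1)/b}.
\]
Thus $c$ is bounded in $L^q$. Testing with $c$ then bounds $\nabla c$ in $L^2$. These are the bounds in Definition \ref{def}(i), and they do not depend on the regularizations.

The density and the mollified velocity are bounded, so linear theory extends the solution to all times. For fixed $k$, testing with $n$ also bounds $\nabla n$ in $L^2$. We may therefore remove the mollification by the Aubin-Lions lemma, as in \cite{CKN}. The limit $(n_k,c_k,u_k,p_k)$ is a suitable weak solution for the truncated sensitivity, with equality in \eqref{sub} everywhere.

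{\bf Step II. The limit $k\to\infty$.} Along a subsequence, and for every $T$, we have $u_k\to u$ in $L^3$ and $c_k\to c$ in $L^2$, while $n_k\rightharpoonup n$ in $L^\kappa$ and $p_k\rightharpoonup p$ in $L^{3/2}$. The pair $(u,p)$ satisfies the fluid equation and the local energy inequality. By Lemma \ref{lem:fluid}(b) and the covering argument, $\cP^1(\cS_u)=0$.

Let $z_0\notin\cS_u$. The part of $p_k$ that is quadratic in $u_k$ converges in $L^{3/2}$. The part due to the force is bounded in $L^\kappa_tL_x^{3\kappa/(3-\kappa)}$. Therefore
\[
\limsup_{k\to\infty}U_k(r)\le CU(r)+Cr^{\frac32(3-5/\kappa)}.
\]
By Lemma \ref{lem:fluid}(a),(c), applied at a slightly later centre, $u_k$ is bounded in $L^q$ near $z_0$ for large $k$. Hence $H_k(r)\to0$ as $r\to0$, uniformly in $k$. By Lemma \ref{lem:signal}, $\nabla c_k$ is bounded in $L^{\kappa^*}$ near $z_0$.

In this neighbourhood $(\partial_t-\Delta)c_k$ is bounded in $L^1$, and $(\partial_t-\Delta)n_k$ is bounded in $L^1+\nabla\cdot L^1$. So $\nabla c_k$ and $n_k$ are precompact in $L^1_{\rm loc}$. By interpolation, $\nabla c_k$ converges in $L^b$ for $b<\kappa^*$, and $n_k$ converges in $L^b$ for $b<\kappa$. Since $\frac1\kappa+\frac1{\kappa^*}<1$, the fluxes converge in $L^1$. Fatou's lemma gives \eqref{sub} outside $\cS_u$.

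As $\cS_u$ is Lebesgue null, a subsequence of $f(n_k,c_k)$ converges to $f(n,c)$ almost everywhere, and hence in $L^1$. So the equation for $c$ holds everywhere. The uniform bounds on $[0,t_*]$ show that the data are attained.

{\bf Step III. Equality at regular points.} Near a regular point of the limit we have $Y(r)\le Cr^2$ and $G(r)\le Cr$. Since $d-1<2$, the hypotheses of Theorem \ref{thm:one} hold strictly for some small $r$. By Step II, $Y_k(r)\to Y(r)$, $G_k(r)\to G(r)$, and $H_k(r)$ is uniformly small. Thus Theorem \ref{thm:one}, at a slightly later centre, bounds $n_k$ near the point uniformly for large $k$. There $n_k^\kappa\to n^\kappa$ in $L^1$, and \eqref{sub} is an equality. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We prescribe $n$ as a sum of moving bumps on a constant background, compute $c$, and then solve for $\chi$. The difficulty is that the flux $n\chi\nabla c$ must vanish at the critical points of $c$, which bifurcate whenever a bump splits.

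Write $g(n)=\rho n-\mu n^\kappa$, and fix $\bar n>0$ with $g(\bar n)=0$. Choose $\sigma>0$ with
\begin{equation}\label{sigma}
\frac1s-(2\kappa-3)>4\sigma.
\end{equation}
The time $T$ will be small. Constants may depend on $s,\sigma,\kappa,\rho,\mu,\bar n$, but not on $T$.

{\bf Step I. The centres.} Put
\[
m=m(t)=(T-t)^{\frac s{s+1}},\qquad R=m^{1+\sigma},\qquad L=m^{-\sigma/4},\qquad m_k=2^{-k}m(0),
\]
and define $t_k$ by $m(t_k)=m_k$. Take smooth nondecreasing functions $\eta_k$ that equal $0$ for $t\le t_{k-1}$ and $1$ for $t\ge t_k$, with $\eta_k'\le Cm_k^{-1-1/s}$. Extend the standard basis periodically by $e_{k+3}=e_k$. For $\omega\in\{-1,1\}^{\mathbb N}$ set
\[
\xi_\omega(t)=\sum_{k\ge1}\omega_k\eta_k(t)\ell_ke_k,\qquad\ell_k=m_0^{1/s}\,2^{-\frac3s\lfloor\frac{k-1}3\rfloor}\simeq m_k^{1/s}.
\]
The set $E=\{\xi_\omega(T)\}$ is a product of three copies of the symmetric Cantor set with ratio $2^{-3/s}\le\frac12$. Hence $0<\cH^s(E)<\infty$, and $E$ is a cube if $s=3$.

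For $t\in[t_{k-1},t_k]$ we have $m\simeq m_k$, and only the first $k$ signs matter. The $2^k$ centres form pairs, each lying on a line parallel to $e_k$. Summing a geometric series shows that centres in different pairs are at distance at least $2\ell_k$. Since $s>1$,
\begin{equation}\label{slow}
R|\dot\xi_\omega|+R|\dot R|+\frac R{\ell_k}\le Cm^\sigma,\qquad R^2\le T-t\le C\ell_k^2.
\end{equation}

{\bf Step II. The density.} Let $\psi(y)=\prod_{i=1}^3\exp(-1/(1-y_i^2))$ on $(-1,1)^3$, and $\psi=0$ elsewhere. With $d\omega$ the uniform probability measure, define
\[
n=\bar n+\beta,\qquad\beta=m_0\int\beta_\omega\,d\omega,\qquad\beta_\omega=R^{-3}(a_\omega\psi)\Big(\frac{x-\xi_\omega}R,t\Big).
\]
For $t\le t_k$, $\beta$ is a sum of $2^k$ bumps, each with weight $m_k$. The amplitudes $a_\omega(y,t)$, for $y\in[-1,1]^3$, solve the ordinary differential equations
\begin{equation}\label{ode}
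\partial_ta_\omega=a_\omega\,h\big(\beta(\xi_\omega+Ry,t)\big),\qquad a_\omega(y,0)=1,\qquad h(b)=\frac{g(\bar n+b)}b.
\end{equation}
On each interval $[0,t_k]$ this is a finite, locally Lipschitz system in $C^2([-1,1]^3)$. We claim that it is solvable on $[0,T)$, and that
\begin{equation}\label{aclose}
\sup_{\omega,t}\|a_\omega-1\|_{C^2}\to0\qquad\text{as }T\to0.
\end{equation}

Suppose $\|a_\omega-1\|_{C^2}\le\frac12$. At most two bumps overlap, and their height is at most $CN$, where $N=mR^{-3}=m^{-2-3\sigma}$. For every $\delta>0$ and $j\le2$ we have $|\nabla^j\psi|\le C_\delta\psi^{1-\delta}$. Choose $\delta$ with $N^\delta=L$. Since $n\ge\bar n$, each bump, and also their sum, then satisfies
\begin{equation}\label{fringe}
|\nabla^j\beta|\le CLR^{-j}n,\qquad j=1,2.
\end{equation}
Moreover $|h^{(j)}(b)|\le C(\bar n+b)^{\kappa-1-j}$. Hence the factor $h(\beta)$ in \eqref{ode} has norm at most $CL^2N^{\kappa-1}$ in $C^2_y$. By \eqref{sigma},
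\[
\int_0^TL^2N^{\kappa-1}dt\le C\sum_km_k^{\frac1s-(2\kappa-3)-4\sigma}\to0\qquad\text{as }T\to0.
\]
A continuity argument proves the claim. Differentiating \eqref{ode} shows that $\beta$ is smooth for $t<T$.

Put $v_\omega=\dot\xi_\omega+\frac{\dot R}R(x-\xi_\omega)$. Then $\partial_t\beta_\omega+\nabla\cdot(\beta_\omega v_\omega)=h(\beta)\beta_\omega$, and therefore
\begin{equation}\label{neq}
\partial_tn-\Delta n=-\nabla\cdot J+g(n),\qquad J=\nabla\beta+m_0\int\beta_\omega v_\omega\,d\omega.
\end{equation}
The field $J$ is supported in the bumps. By \eqref{slow} and \eqref{fringe},
\begin{equation}\label{Jb}
|J|+R|\nabla J|\le CLR^{-1}n.
\end{equation}

{\bf Step III. The signal.} For $t<0$ freeze $n$ and $m$ at their initial values, and define
\[
c(t)=\int_0^\infty e^{\tau(\Delta-1)}n(t-\tau)\,d\tau.
\]
This function is positive and smooth on $\T^3\times[0,T)$, and solves $\partial_tc-\Delta c=n-c$.

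Let $t\in[t_{k-1},t_k]$, and consider a pair with centres $\xi$ and $\xi+R\lambda e_k$, where $\lambda\in\R$. Let $W=(-\Delta)^{-1}\psi$ in $\R^3$ and $W_\lambda=W+W(\cdot-\lambda e_k)$. We claim that, uniformly in $t$ and in the pair,
\begin{equation}\label{field}
\big\|m_k^{-1}R^2(\nabla c)(\xi+R\,\cdot\,,t)-\nabla W_\lambda\big\|_{C^1([-2,2]^3)}\to0\qquad\text{as }T\to0.
\end{equation}

Fix $A\ge1$, and first consider the lags $\tau\ge AR^2$. For $j=1,2$,
\[
\|\nabla^je^{\tau\Delta}\beta(t-\tau)\|_{L^\infty}\le Cm(t-\tau)\,\tau^{-\frac{3+j}2}.
\]
If $t-\tau<0$, this holds because the total mass is at most $Cm_0$. Otherwise it holds because, by \eqref{slow}, $\sqrt\tau$ is at most a constant times the distance between different pairs at time $t-\tau$. Since $\frac s{s+1}\le\frac34$ and $T-t\ge R^2$,
\[
m(t-\tau)\le m(t)\,(1+\tau/R^2)^{3/4}.
\]
So these lags contribute at most $CA^{-1/4}mR^{-1-j}$ to $\nabla^jc$.

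Now consider the lags $\tau\le AR^2$. By \eqref{slow}, the centres and the radius change by $o(R)$ during this time. By \eqref{aclose}, the rescaled density of our pair differs from $\psi+\psi(\cdot-\lambda e_k)$ by $o(1)$ in $C^1$. The other pairs are $\ell_k$-separated and $\ell_k/R\to\infty$, so their contribution tends to $0$ by the Gaussian bound. Finally, $\int_0^Ae^{\tau\Delta}\psi\,d\tau$ converges to $W$ in $C^2(\R^3)$ as $A\to\infty$. Letting first $T\to0$ and then $A\to\infty$ proves \eqref{field}.

By symmetry assume $e_k=e_1$, and write $x_\perp=(x_2,x_3)$. For $i=2,3$, the function $-\partial_iW$ is odd in $y_i$, decays at infinity, and is superharmonic in $\{y_i>0\}$. By the maximum principle and Hopf's lemma, $-\partial_iW/y_i$ extends to a positive continuous function on $\R^3$. Consequently
\[
-\partial_iW_\lambda=y_iP_i(y),\qquad P_i\ge C^{-1}\quad\text{on }[-2,2]^3,
\]
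uniformly in $\lambda$. Also $W_\lambda$ is bounded in $C^3$, uniformly in $\lambda$.

Take $T$ small. By \eqref{field} and the implicit function theorem, the zeros of $\nabla_\perp c$ in the cube $\xi+[-2R,2R]^3$ form a smooth curve $x_\perp=\gamma(x_1)$. It satisfies $|\gamma-\xi_\perp|\le R/2$ and $|\gamma'|\le1$, and in the cube
\begin{equation}\label{low}
|\nabla c|\ge C^{-1}mR^{-3}|X|,\qquad X=(X_2,X_3):=x_\perp-\gamma(x_1).
\end{equation}
Where the two cubes of a pair overlap, their curves coincide. The cubes of different pairs are disjoint.

{\bf Step IV. Diverting the flux around the curve.} Put $J^\gamma(x_1)=J(x_1,\gamma(x_1))$. Let $\zeta(X)$ be a standard cut-off, equal to $1$ near $0$ and supported in $|X|\le R/L$. Define
\[
\varphi_1=J_1^\gamma X_2\,\zeta,\qquad\varphi_2=\big((J_2^\gamma-\gamma_2'J_1^\gamma)X_3-J_3^\gamma X_2\big)\zeta,
\]
and
\[
Z=(\partial_2\varphi_1,\,-\partial_1\varphi_1+\partial_3\varphi_2,\,-\partial_2\varphi_2).
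\]
Then $\nabla\cdot Z=0$, and $Z=J$ on the curve. For small $T$, $Z$ is supported in the cubes of the pair. We add up these fields over all pairs and again call the sum $Z$.

By \eqref{fringe}, the values of $n$ on each disc $\{x_1={\rm const},\ |X|\le R/L\}$ are comparable. The formula for $Z$ contains one derivative of $J_1^\gamma$, multiplied by $X_2\zeta$, and no derivative of $\gamma'$. Hence \eqref{Jb} gives
\[
|J-Z|\le CL^2R^{-2}\,n\,|X|
\]
on these discs. Elsewhere in the cubes $Z=0$ and $|X|\ge R/L$, so the same bound follows directly from \eqref{Jb}. Outside the cubes $J=Z=0$. Together with \eqref{low}, this shows that
\[
|J-Z|\le CL^2\frac Rm\,n|\nabla c|=Cm^{\sigma/2}\,n|\nabla c|\qquad\text{on }\T^3\times[0,T).
\]

Define
\[
\chi=\frac{(J-Z)\otimes\nabla c}{n|\nabla c|^2}\quad\text{where }\nabla c\ne0,\qquad\chi=0\quad\text{elsewhere}.
\]
Then $|\chi|\le Cm^{\sigma/2}\le1$ for small $T$, and $n\chi\nabla c=J-Z$. By \eqref{neq}, $(n,c)$ solves \eqref{sys} with $u=0$ and $p=0$.

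Finally, $n(\xi_\omega(t),t)\ge C^{-1}N\to\infty$ as $t\to T$, so every point of $E\times\{T\}$ is singular. Near any other point of $\T^3\times\{T\}$ we have $n=\bar n$. Since the total mass is bounded, $\nabla c$ is bounded there too. Hence $\cS=E\times\{T\}$, and the proof is complete. \qed

\end{document}
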